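# A short proof of Ribón's fixed point theorem for nilpotent groups acting on the sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ribón proved that every nilpotent group of orientation-preserving $C^1$ diffeomorphisms of $S^2$ has an orbit with at most two points. We give a shorter proof of this theorem and of its planar companion. Earlier proofs, including that of the abelian case, build a Thurston normal form for a group relative to an infinite compact set. We instead close recurrent orbits, apply the classical theory to the resulting finite sets, and return to the compact set by an elementary lemma on free groups.

## 1. Introduction

All group actions on surfaces below are by orientation-preserving $C^1$ diffeomorphisms. They need not be faithful. A *plane* is a surface diffeomorphic to $\mathbb R^2$. We prove the following results of Ribón [R1, Theorems 1.2–1.4].

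**Theorem A.** *Every action of a nilpotent group on $S^2$ has an orbit with at most two points.*

**Theorem B.** *Let a finitely generated nilpotent group $G$ act on a plane. Suppose that*

*(i) $G$ preserves a nonempty compact set, or*

*(ii) some element of $G$ has a nonempty compact fixed set.*

*Then $G$ has a fixed point.*

In case (ii), the finite intersection property removes the assumption of finite generation.

**Previous work.** Common fixed points on $S^2$ were found by Bonatti [Bo] for commuting diffeomorphisms close to the identity, and by Druck, Fang and Firmo [DFF] for nilpotent groups generated by such maps. Handel [H] treated two commuting diffeomorphisms. Franks, Handel and Parwani [FHP] proved both theorems for abelian groups. Firmo, Le Calvez and Ribón later removed finite generation from B(i). I know their work only through the statements quoted in [R2, §3], and that extension is neither used nor reproved here.

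The only proof of Theorem A known to me is that of [R1]. It extends the normal form of [FHP] relative to infinite compact sets, which rests on the existence and uniqueness of maximal subsurfaces where a subgroup is isotopically trivial. This normal form is constructed inside a double induction on three interlocking statements. The proof also uses Kerckhoff's realization theorem, the realization of centralizers of pseudo-Anosov classes, the virtual commutativity of solvable mapping class groups, and several results of [FHP] on relative Nielsen classes.

**What is new.** The proof below uses none of those ingredients. Thurston theory enters only through classical facts about one mapping class of a finitely punctured sphere and its centralizer. Two observations make this possible.

1. If $H$ fixes a compact set $K$ pointwise, closing orbits of $g$ in $K$ preserves the relations of $H\rtimes\langle g\rangle$ up to isotopy relative to the closed orbits.
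2. A suitable lift of the resulting group of mapping classes yields a lift of the original action relative to $K$. This follows from Lemma 2, on automorphisms of free groups.

Together they give one lifting statement, Proposition 4, which is independent of any induction hypothesis. Both theorems follow from it by short inductions on Hirsch length.

**Borrowed ideas.** Lifting to universal covers, using the tree of reducing curves, and discarding fixed points that are peripheral at infinity all come from [FHP] and [R1]. Lemma 1 is a version of their finite-type argument, and Lemma 3 is essentially Handel's. For minimal $K$, Proposition 4(a) is close to [R1, Lemma 3.3]. Closing a recurrent orbit by a $C^0$-small perturbation is a standard device in Brouwer theory. Apart from the classical facts in §2, everything needed is proved here.

## 2. Classical facts

We use Brouwer's theorem [Br]: an orientation-preserving homeomorphism of the plane that preserves a nonempty compact set has a fixed point. A *minimal set* means a minimal nonempty compact invariant set.

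### Groups

Let $\mathcal N$ be the class of finitely generated torsion-free nilpotent groups (see [S]). It is closed under taking subgroups, and every finitely generated nilpotent group is a quotient of a member of $\mathcal N$. Members of $\mathcal N$ have torsion-free upper central factors, and the noncyclic ones map onto $\mathbb Z^2$. This gives (G1) and (G2). For (G3), see [MKS, Chapter 5].

**(G1)** Every element of a noncyclic $G\in\mathcal N$ lies in a normal subgroup $H$ with $G/H\cong\mathbb Z$.

**(G2)** Every normal subgroup $H$ of $G\in\mathcal N$ has a series $1=H_0<\dots<H_m=H$ of normal subgroups of $G$ with $H_{i+1}/H_i\cong\mathbb Z$.

**(G3)** The lower central series $(\gamma_j)$ of a free group has trivial intersection and torsion-free factors. An automorphism acting trivially on the abelianization acts trivially on every $\gamma_j/\gamma_{j+1}$.

### Covering spaces

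Let $Y\subsetneq S^2$ be connected and open. Its universal cover is a plane, and $\pi=\pi_1(Y,z)$ is free. A homeomorphism $f$ of $Y$ and a path $\lambda$ from $z$ to $f(z)$ *induce* the automorphism $\beta\mapsto\lambda\cdot f(\beta)\cdot\lambda^{-1}$ of $\pi$. The automorphisms induced by $f$ form an outer class. Nonabelian subgroups of free groups have trivial centralizer, so:

**(C1)** Two automorphisms of $\pi$ in the same outer class that agree on a nonabelian subgroup are equal.

If $\pi$ is nonabelian, the lifts of $f$ correspond bijectively to the automorphisms induced by $f$, through conjugation on the deck group. Lifting an action of $G$ then amounts to finding a homomorphism $\sigma:G\to\operatorname{Aut}(\pi)$ such that each $\sigma(a)$ is induced by $a$.

We need two more elementary remarks.

**(C2)** Let $f(x)=x$, and let $x\in\Delta'\subset\Delta\subset Y$ be open discs with $f(\Delta')\subset\Delta$. A lift of $f$ that fixes a point in a sheet over $\Delta'$ also fixes the point of that sheet over $x$.

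Indeed, the lift maps this sheet into the sheet over $\Delta$ containing it.

**(C3)** Let $f$ be an orientation-preserving homeomorphism of $\mathbb R^2$, and let $D$ be a closed disc centred at $0$. If $f(x)=x$ and $|x|$ is large enough, then the circle through $x$ centred at $0$ is homotopic to its image, as a loop based at $x$ in $\mathbb R^2\setminus D$.

Indeed, both loops avoid $D$ and wind once around it.

### Punctured spheres

Let $Y$ be a sphere with at least three, but finitely many, punctures. Write $\operatorname{Mod}(Y)$ for its orientation-preserving mapping class group, where punctures may be permuted. Curves are simple, essential and nonperipheral, and are taken up to isotopy. A multicurve is a set of distinct disjoint curves. We use the following parts of Nielsen–Thurston theory.

**(T1)** A complete finite-area hyperbolic metric identifies the universal cover with $\mathbb H$. The Cantor set $\partial\pi$ of ends of $\pi$ has a cyclic order, preserved by automorphisms lying over $\operatorname{Mod}(Y)$. Identifying the endpoints of each gap gives the circle $\partial\mathbb H$. Every lift of a homeomorphism extends to $\mathbb H\cup\partial\mathbb H$, acting on the circle as its automorphism does. (See [HT], [FM].)

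**(T2)** A class of finite order is represented by an isometry of some such metric. A class of infinite order either is pseudo-Anosov, and then has virtually cyclic centralizer, or has a nonempty canonical reduction multicurve, which its centralizer preserves. (See [FM], [BLM], [I].)

**(T3)** A pseudo-Anosov map, extended to $S^2$, has finitely many fixed points. A fixed point with $p\ge1$ unstable separatrices has index $1-p$ if they are fixed, and index $1$ if they are rotated. At a lift to $\mathbb H$ of a fixed point in $Y$, the lifted unstable separatrices converge to distinct points of $\partial\mathbb H$. (See [JG], [FLP], [HT].)

Call an automorphism lying over $\operatorname{Mod}(Y)$ **rotating** if it has no fixed point in $\partial\pi$, or equivalently in $\partial\mathbb H$.

**(R1)** A rotating automorphism fixes no nontrivial element of $\pi$. Any lift corresponding to it has a nonempty compact fixed set in $\mathbb H$.

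Indeed, a fixed element $\beta\ne1$ would give a fixed end $\beta^\infty$. The second assertion follows from the fixed point theorem for the closed disc.

**(R2)** In a nilpotent group of automorphisms lying over $\operatorname{Mod}(Y)$, the non-rotating elements form a subgroup.

Indeed, the group is amenable, so it preserves a probability measure on $\partial\mathbb H$. An element has a fixed point on the circle exactly when it fixes the support of this measure pointwise.

## 3. Three lemmas

A *rotating section* of a homomorphism $\rho:G\to\operatorname{Mod}(Y)$ is a homomorphism $\sigma:G\to\operatorname{Aut}(\pi)$ such that every $\sigma(a)$ lies over $\rho(a)$ and some $\sigma(a)$ is rotating.

**Lemma 1.** *Let $Y$ be a punctured sphere as above, let $G$ be nilpotent, and let $\rho:G\to\operatorname{Mod}(Y)$ be a homomorphism.*

*(a) If $G$ fixes exactly one puncture, then $\rho$ has a rotating section.*

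*(b) If every orbit of punctures has at least three elements, then the restriction of $\rho$ to a subgroup of index at most two has a rotating section.*

*Proof.* **Choice of a piece.** A maximal invariant multicurve, possibly empty, cuts $Y$ into pieces, which are the vertices of a finite tree. Regard each piece as a punctured sphere, and call its punctures *holes*. We find an invariant piece $X$ such that either

- (I) $G$ fixes exactly one hole of $X$, or
- (II) every orbit of holes of $X$ has at least three elements.

In case (a), take an invariant piece farthest from the piece containing the fixed puncture. It satisfies (I).

In case (b), suppose first that a subgroup of index at most two preserves a curve and each of its sides. Replace $G$ by this subgroup, which fixes no puncture, and choose the multicurve to contain that curve. The invariant pieces span a subtree with at least one edge. A leaf of this subtree satisfies (I). If there is no such subgroup, the centre of the tree is a vertex, and it satisfies (II).

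It remains to find a rotating section on $G$ in case (I), and on a subgroup of index at most two in case (II).

**A section for the piece.** Let $B=\pi_1(X)$, and let $\Gamma$ be the image of $G$ in $\operatorname{Mod}(X)$. It is nontrivial because it moves a hole. By maximality, it preserves no nonempty multicurve.

Suppose that $\Gamma$ is torsion-free. By (T2), every nontrivial central element is pseudo-Anosov, and $\Gamma$ is virtually cyclic. Hence $\Gamma$ is infinite cyclic, generated by the class of a pseudo-Anosov map $c$. The fixed point indices of $c$ on the sphere sum to $2$, so at least two fixed points have index $1$. At most one of them is a hole. Lift $c$ so that it fixes a point above one that is not a hole. By (T3), this lift has a periodic point of period greater than one on the circle, so it has no fixed point there. Its powers give a rotating section on $\Gamma$.

Suppose that $\Gamma$ has torsion. Its torsion subgroup is normal, so it contains a central element $c\neq1$. Represent $c$ by an isometry. This extends conformally over the holes, and so has exactly two fixed points on the sphere. The holes fixed by $c$ form a $\Gamma$-invariant set with at most two elements. That set is a single hole in case (I) and is empty in case (II). Thus $c$ has one fixed point in $X$ in case (I), and two in case (II).

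The finite-order lifts of $c$ are nontrivial rotations of $\mathbb H$, centred at the points above these fixed points. So the finite-order automorphisms of $B$ over $c$ are rotating, and they form one, respectively two, classes under conjugation by inner automorphisms. Since $c$ is central, $\Gamma$ permutes these classes. Choose one such automorphism $\tilde c$, and let $\Gamma_0$ be the stabilizer of its class. Every element of $\Gamma_0$ has an automorphism over it that commutes with $\tilde c$, and this automorphism is unique by (R1). We obtain a section on $\Gamma_0$ sending $c$ to $\tilde c$. Here $\Gamma_0=\Gamma$ in case (I), and $\Gamma_0$ has index at most two in case (II).

**Extension to $Y$.** Regard $B$ as a subgroup of $\pi$. Each $\rho(a)$ has a representative preserving $X$. So the automorphism of $B$ just assigned to $a$ extends to an automorphism of $\pi$ over $\rho(a)$. By (C1), these extensions are unique and form a homomorphism. An extension fixing $\xi\in\partial\pi$ also fixes the first point of the closed invariant set $\partial B$ at or after $\xi$ in the cyclic order. Hence rotating automorphisms have rotating extensions. ∎

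The next lemma takes the place of the normal form on surfaces of infinite type. Its second step adapts the classical argument that automorphisms of a free group acting trivially on homology form a torsion-free group.

**Lemma 2.** *Let $A\ne1$ be a free factor of a finitely generated free group $\pi$. Let $N\le\operatorname{Aut}(\pi)$ be nilpotent. Let $M$ be a normal subgroup of $N$ that acts trivially on the abelianization of $\pi$ and preserves the conjugacy class of $A$. Suppose that some $u\in N$ has no fixed point in $\partial\pi$ and satisfies $A\cap u(A)\neq1$. Then $M$ preserves $A$.*

*Proof.* Recall that a nontrivial free factor is its own normalizer.

*Step 1. Only finitely many conjugates $C$ of $A$ satisfy $C\cap u(C)\ne1$.*

Extend a basis of $A$ to a basis of $\pi$. In the Cayley tree, the cosets $\delta A$ span disjoint subtrees, with boundaries $\partial(\delta A\delta^{-1})$. Along any infinite sequence of distinct conjugates $C$, these subtrees leave every finite set. So, along a subsequence, the sets $\partial C$ shrink to a point $\xi$. If $C\cap u(C)\neq1$, then $\partial C$ meets $u(\partial C)$. Infinitely many such conjugates would therefore give $u(\xi)=\xi$.

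*Step 2. If $\phi\in M$ and $\phi^k(A)=A$ for some $k\ge1$, then $\phi(A)=A$.*

Let $r:\pi\to A$ be a retraction, and write $\phi(A)=\delta A\delta^{-1}$. Replacing $\delta$ by $\delta\, r(\delta)^{-1}$, we may assume $r(\delta)=1$. Suppose $\delta\neq1$, say $\delta\in\gamma_j\setminus\gamma_{j+1}$. The element $\delta_k=\phi^{k-1}(\delta)\cdots\phi(\delta)\delta$ normalizes $A$, so it lies in $A$. By (G3), and since $r(\gamma_{j+1})\subset\gamma_{j+1}$,
$$\delta^k\equiv\delta_k=r(\delta_k)\equiv r(\delta)^k=1\pmod{\gamma_{j+1}}.$$
This is impossible, because $\gamma_j/\gamma_{j+1}$ is torsion-free.

*Step 3.* Let $M_i$ be the intersection of $M$ with the $i$-th term of the upper central series of $N$. Suppose that $M_i$ preserves $A$, as $M_0=1$ does. For $\phi\in M_{i+1}$ we have $u\phi=\phi u\psi$ with $\psi\in M_i$. Hence
$$\phi(A)\cap u\phi(A)=\phi\bigl(A\cap u(A)\bigr)\ne1.$$
By Step 1, the $M_{i+1}$-orbit of $A$ is finite. By Step 2, $M_{i+1}$ preserves $A$. The lemma follows by induction. ∎

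Differentiability is used only through the following lemma (compare [H, Lemma 4.1]).

**Lemma 3.** *Let $S$ be $\mathbb R^2$ or $S^2$, let $h\in\operatorname{Diff}^1_+(S)$, and let $K\subsetneq S$ be a compact set of fixed points. Then $h$ is isotopic rel $K$ to a homeomorphism $\bar h$ that is the identity near $K$.*

*Proof.* Work in a chart $\mathbb R^2\supset K$, and let $K'$ be the set of accumulation points of $K$. For $x\in K'$, the derivative $Dh(x)$ fixes a limit of unit vectors pointing from $x$ to nearby points of $K$. Its eigenvalues are therefore $1$ and $\det Dh(x)>0$. So the maps $f_t=(1-t)\,\mathrm{id}+th$, for $0\le t\le1$, have invertible derivative along $K'$. They fix $K$ pointwise, so by compactness they are all embeddings on one neighbourhood of $K'$.

The time-dependent $C^1$ vector field $(h-\mathrm{id})\circ f_t^{-1}$ is defined near $K'$ and vanishes at the points of $K$ there. Cut it off and integrate. This gives an isotopy $\phi_t$ of $S$ rel $K$, starting at the identity, with $\phi_1=h$ near $K'$. Thus $h\phi_1^{-1}$ is the identity near $K'$. Only finitely many isolated points of $K$ remain. At each of them, an isotopy supported in a small disc and fixing its centre makes the orientation-preserving germ the identity. ∎

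## 4. The lifting proposition

**Proposition 4.** *Let a finitely generated nilpotent group $G=H\rtimes\langle g\rangle$, with $\langle g\rangle\cong\mathbb Z$, act on $S$. Let $K\subset\operatorname{Fix}(H)$ be a nonempty compact set that is the closure of a union of minimal sets of $G$. Assume that either*

*(a) $S=\mathbb R^2$ and $g$ has no fixed point in $K$; or*

*(b) $S=S^2$, $g$ has no periodic point in $K$, and no finite-index subgroup of $G$ preserves an open annulus.*

*Then there are a subgroup $G_0$, a $G_0$-invariant component $U$ of $S\setminus K$, and a lift of the action of $G_0$ to the universal cover $\tilde U$ in which some element has a nonempty compact fixed set. In case (a), $G_0=G$. In case (b), $G_0$ has index at most two.*

*Proof.* Note that $K\ne S$, since in case (b) the map $g$ has a fixed point on $S^2$.

**Step 1. Closing orbits.** Given $n$, choose finitely many distinct minimal sets in $K$ whose union is $\frac1{2n}$-dense in $K$. Choose a point $x_i$ in each, and disjoint open discs $D_i\ni x_i$ of diameter less than $1/n$. The forward $g$-orbit of $x_i$ is recurrent and dense in its minimal set. So there are integers $m_i$ such that $g^{m_i}(x_i)\in D_i$ and
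$$F_n=\{g^j(x_i):0\le j<m_i\}$$
is $\frac1n$-dense in $K$. We take $m_i$ to be the period if $x_i$ is periodic, and $m_i\geq3$ otherwise.

Let $\tau_n$ be a homeomorphism supported in $\bigcup D_i$ that sends each $g^{m_i}(x_i)$ to $x_i$ and fixes the other points of $g(F_n)$. Then $g_n=\tau_ng$ permutes $F_n$ in cycles of lengths $m_i$. Moreover:

**(1)** *We have $g_n\to g$ uniformly, and outside any given neighbourhood of $K$ we have $g_n=g$ for large $n$.*

We claim that, for large $n$, the assignments $h\mapsto[h]$ for $h\in H$ and $g\mapsto[g_n]$ define a homomorphism
$$\rho_n:G\to\operatorname{Mod}(S\setminus F_n).$$
It suffices to check $[g_nhg_n^{-1}]=[ghg^{-1}]$ for $h$ in a finite generating set of $H$. Put $k=ghg^{-1}\in H$, and take $\bar k$ from Lemma 3. For large $n$, the maps $\tau_n$ and $\bar k$ have disjoint supports. Both $F_n$ and $\tau_n^{-1}(F_n)=g(F_n)$ lie in $K$. We therefore have isotopies rel $F_n$
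$$g_nhg_n^{-1}=\tau_nk\tau_n^{-1}\simeq\tau_n\bar k\tau_n^{-1}=\bar k\simeq k,$$
which prove the claim.

**Step 2. Choosing a generator and a base point.** Lemma 1 applies to $\rho_n$. In case (a), the only fixed puncture is $\infty$. Since $G$ has finitely many subgroups of index two, we may pass to a subsequence and obtain rotating sections $\sigma_n$ on a single subgroup $G_0$ of the required index.

The group $G_0$ is generated by finitely many elements, each of which generates $G_0/(G_0\cap H)$ and has the form $hg^e$ with $h\in H$. Here $e=1$ in case (a), and $e\in\{1,2\}$ in case (b). None of them has a fixed point in $K$. By (R2), one of them has rotating image under $\sigma_n$ along a further subsequence. Replace
$$G,\ H,\ g,\ g_n\qquad\text{by}\qquad G_0,\ G_0\cap H,\ hg^e,\ hg_n^e.$$
Then (1) still holds, $g$ has no fixed point in $K$, and **$\sigma_n(g)$ is rotating**.

By (R1), the lift $\tilde g_n$ of $g_n$ corresponding to $\sigma_n(g)$ has a fixed point. Let $z_n$ be its projection. Again by (R1), $g_n$ fixes no nontrivial element of $\pi_1(S\setminus F_n,z_n)$. By (1), $\operatorname{Fix}(g_n)=\operatorname{Fix}(g)$ for large $n$. In the planar case, (C3), applied to $g$ and a disc containing $K$ in its interior, now shows that $(z_n)$ is bounded.

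So in both cases we may assume $z_n\to z\in\operatorname{Fix}(g)\subset S\setminus K$. By (1) and (C2), for large $n$ the lift $\tilde g_n$ also fixes a point above $z$. Use that point to identify the deck group with $\pi_n=\pi_1(S\setminus F_n,z)$. Then $\sigma_n(g)=(g_n)_*$.

Let $U$ be the component of $S\setminus K$ containing $z$. Put $\pi=\pi_1(U,z)$, and let $q_n:\pi\to\pi_n$ be induced by inclusion. The map $g$ preserves $U$, and (1) gives:

**(2)** *For each $\beta\in\pi$, we have $q_n(g_*\beta)=\sigma_n(g)(q_n\beta)$ for large $n$.*

**Step 3. Comparing fundamental groups.** We show that $H$ preserves $U$, and that:

**(3)** *Every finite subset of $\pi$ lies in a finitely generated subgroup $A$ with the following two properties. Each $h\in H$ induces an automorphism of $\pi$ preserving $A$. For large $n$, the map $q_n$ sends $A$ isomorphically onto a free factor of $\pi_n$.*

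Represent the given elements by loops. Apply Lemma 3 to finitely many generators $h_j$ of $H$. Choose a compact subsurface $W$ that is a neighbourhood of $K$, with every component meeting $K$. Take it so small that it misses $z$ and the loops, and that every $\bar h_j$ is the identity near $W$.

Let $\Sigma$ be the component of $S\setminus W$ containing $z$. Each $\bar h_j$ preserves $\Sigma$. So every $h\in H$ is isotopic rel $K$ to a homeomorphism preserving $\Sigma$, and in particular $h(U)=U$.

The surface $\Sigma$ is obtained from $S$ by deleting finitely many disjoint closed discs of $S^2$, each with a point of $K$ in its interior. For large $n$, each disc contains a point of $F_n$. Its boundary then belongs to a free basis of the fundamental group of the punctured disc. By van Kampen's theorem, $\pi_1(\Sigma,z)$ injects into $\pi_n$ as a free factor. Taking $A=\pi_1(\Sigma,z)$ proves (3).

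In particular, $q_n$ is injective on any given finitely generated subgroup of $\pi$ once $n$ is large.

**Step 4. A compact fixed set.** If $g_*\beta=\beta$, then (2) and (R1) give $q_n\beta=1$ for large $n$, so $\beta=1$. Let $\tilde g$ be the lift of $g$ fixing the base point of $\tilde U$. It commutes with no nontrivial deck transformation. Hence it fixes at most one point in each fibre. Also, if $x$ is the projection of one of its fixed points, then $g$ fixes no nontrivial element of $\pi_1(U,x)$.

Take a sequence in $\operatorname{Fix}(\tilde g)$. In the planar case its projection is bounded, by (C3). So in both cases a subsequence of the projection converges to a fixed point $x$ of $g$, which lies in $\overline U\setminus K=U$. By (C2), the terms of this subsequence eventually lie in sheets, over a small disc about $x$, whose point over $x$ is fixed by $\tilde g$. There is only one such sheet, so the subsequence converges. Thus $\operatorname{Fix}(\tilde g)$ is nonempty and compact.

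**Step 5. Lifting the group.** If $\pi=1$, we are done. The case $\pi\cong\mathbb Z$, where $U$ is an annulus, cannot occur. In (b) it is excluded by hypothesis. In (a), $g$ would send an anticlockwise essential Jordan curve in $U$ to another one, so $g_*$ would be the identity, contrary to Step 4.

Assume then that $\pi$ is nonabelian. Choose $A$ as in (3), containing two noncommuting elements and their images under $g_*$. Then $C=A\cap g_*^{-1}(A)$ is nonabelian. Fix $n$ so large that, with $q=q_n$,

- $q(A)$ is a free factor of $\pi_n$;
- $q$ is injective on $\langle A,g_*A\rangle$;
- $q\circ g_*=\sigma_n(g)\circ q$ on $A$.

For $h\in H$, choose a path in $U$ with which $h$ induces an automorphism $\phi$ of $\pi$ preserving $A$. With the same path, $h$ induces an automorphism $\phi'$ of $\pi_n$, and $q\phi=\phi'q$. Thus $\phi'$ preserves $q(A)$, and
$$\sigma_n(h)=\operatorname{inn}(\delta)\circ\phi'\qquad\text{for some }\delta\in\pi_n.$$

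So $\sigma_n(H)$ preserves the conjugacy class of $q(A)$. It acts trivially on homology, since $H$ fixes every puncture. Also, $q(A)\cap\sigma_n(g)(q(A))$ contains $q(g_*C)\ne1$. Lemma 2, with $N=\sigma_n(G)$, $M=\sigma_n(H)$ and $u=\sigma_n(g)$, shows that $\sigma_n(H)$ preserves $q(A)$.

It follows that $\delta$ normalizes $q(A)$, so $\delta=q(a)$ for some $a\in A$. Put $\sigma(h)=\operatorname{inn}(a)\circ\phi$. This automorphism of $\pi$ is induced by $h$, preserves $A$, and satisfies
$$q\circ\sigma(h)=\sigma_n(h)\circ q.$$
Since $q$ is injective on $A$, the automorphisms $\sigma(hh')$ and $\sigma(h)\sigma(h')$ agree on $A$. By (C1), they are equal.

Finally, for $\beta\in C$,
$$q\bigl(g_*\sigma(h)\beta\bigr)=\sigma_n(gh)(q\beta)=q\bigl(\sigma(ghg^{-1})g_*\beta\bigr).$$
The arguments of $q$ on the left and right lie in $g_*A$ and $A$ respectively, so they are equal. By (C1), $g_*\sigma(h)=\sigma(ghg^{-1})g_*$. Setting $\sigma(g)=g_*$ therefore extends $\sigma$ to a homomorphism on $G$. This lifts the action to $\tilde U$, with $g$ acting as $\tilde g$. ∎

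## 5. Proof of Theorem B

Since actions need not be faithful, we may assume $G\in\mathcal N$. We use induction on the Hirsch length of $G$, for all actions at once. For cyclic groups, the result is Brouwer's theorem. Let $G$ be noncyclic, and assume the theorem for groups of smaller Hirsch length.

**Claim 1.** *For every action of $G$ on a plane, (ii) implies (i).*

Let $\operatorname{Fix}(u)$ be nonempty and compact, and choose $H\ni u$ by (G1). By induction, $\operatorname{Fix}(H)$ is nonempty. It is $G$-invariant and is a closed subset of $\operatorname{Fix}(u)$.

**Claim 2.** *Suppose an action of $G$ on a plane $P$ satisfies (i), and $H$ is normal with $G/H\cong\mathbb Z$. Then $\operatorname{Fix}(H)$ contains a minimal set of $G$.*

Take the series $(H_i)$ of (G2). By (i), $\operatorname{Fix}(H_0)=P$ contains a minimal set of $G$. Suppose that $\operatorname{Fix}(H_i)$ contains one, say $K$, and put $L=H_{i+1}$. It suffices to find a nonempty compact $G$-invariant subset of $\operatorname{Fix}(L)$. We may assume $K\cap\operatorname{Fix}(L)=\emptyset$.

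The union of the $L$-minimal subsets of $K$ is $G$-invariant, hence dense in $K$. Proposition 4(a) lifts the action of $L$ to the universal cover of a component of $P\setminus K$, where it satisfies (ii). By induction, the lifted action has a fixed point. Its fixed set is compact, so no nontrivial deck transformation commutes with the lifted action. Therefore the set
$$Z=\{x\in\operatorname{Fix}(L)\setminus K:\ \text{no nontrivial element of }\pi_1(P\setminus K,x)\text{ is fixed by all of }L\}$$
is nonempty. It is $G$-invariant because $L$ is normal. It is bounded by (C3), applied to finitely many generators of $L$. Its closure is the required set, and Claim 2 follows.

**Conclusion.** Suppose that $G$ acts on a plane $P$, satisfies (i) or (ii), and has no fixed point. Choose any normal subgroup with quotient $\mathbb Z$. By the two claims, its fixed set contains a minimal set of $G$. Proposition 4(a) then gives an action on a plane $P_1$, with an equivariant map $P_1\to P$, in which some $u\in G$ has a nonempty compact fixed set. The group $G$ has no fixed point in $P_1$.

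Choose $H\ni u$ by (G1). Let $K\subset P_1$ be the closure of the union of **all** minimal sets of $G$ contained in $\operatorname{Fix}(H)$. It is nonempty by the two claims, and compact because it lies in $\operatorname{Fix}(u)$.

Apply Proposition 4(a) again. We obtain an action satisfying (ii) on a plane $P_2$, with an equivariant map $P_2\to P_1\setminus K$. By the two claims, $P_2$ contains a minimal set of $G$ fixed pointwise by $H$. Its image is a minimal set of $G$ in $\operatorname{Fix}(H)\setminus K$. This contradicts the definition of $K$. ∎

## 6. Proof of Theorem A

The nonempty subsets of $S^2$ with at most two points form a compact space, and those preserved by a given diffeomorphism form a closed subspace. By the finite intersection property, it suffices to treat finitely generated groups. So we may assume $G\in\mathcal N$.

**There is a finite orbit.** We use induction on Hirsch length, starting from the trivial group. Write $G=H\rtimes\langle g\rangle$. By induction, a finite-index subgroup $H'$ of $H$ has a fixed point. Since $H$ is finitely generated, we may take $H'$ characteristic in $H$. Replacing $G$ by its finite-index subgroup $H'\rtimes\langle g\rangle$, we may assume $\operatorname{Fix}(H)\ne\emptyset$. Let $K\subset\operatorname{Fix}(H)$ be a minimal set of $G$. There are three cases.

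- If $g$ has a periodic point in $K$, that point has a finite $G$-orbit.
- If a finite-index subgroup preserves an open annulus, then a finite-index subgroup preserves each of its two complementary components $C_1,C_2$. This subgroup acts on the plane $S^2\setminus C_1$ and preserves the compact set $C_2$. It has a fixed point by Theorem B(i).
- Otherwise, Proposition 4(b) and Theorem B(ii) give a fixed point for a subgroup of index at most two.

In every case, $G$ has a finite orbit.

**There is an orbit with at most two points.** Return to the original group $G$, and let $F$ be a finite orbit. We may assume $|F|\ge3$. By Lemma 1(b) and (R1), the action of a subgroup $G_0$ of index at most two lifts to the universal cover of $S^2\setminus F$, with some element having a nonempty compact fixed set. By Theorem B(ii), the lifted action has a fixed point. Its projection is fixed by $G_0$, so its $G$-orbit has at most two points. ∎
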